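\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}
\def\R{\mathcal R}
\def\a{\alpha}
\def\d{\delta}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\l{\langle}
\def\r{\rangle}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Nesterov acceleration with convex penalties]{Nesterov acceleration with convex penalties for ill-posed inverse problems: failure of the discrepancy principle and an order optimal stopping rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer the open question whether the Nesterov-accelerated Landweber iteration with a general strongly convex penalty is a regularization method. Under the discrepancy principle it is not. For the $\ell^1+\ell^2$ penalty and a diagonal operator, the error can grow like a negative power of the noise level $\d$, and the principle becomes safe only when its threshold is raised to the order $\sqrt\d$. If the same test is applied to a weighted average of the residuals, the unmodified iteration regularizes every linear problem with every strongly convex penalty. Without knowledge of the smoothness of the solution, it then attains the optimal rates under variational source conditions, with an iteration bound that is the square root of the one for the Landweber-type method. This extends to nonlinear problems under range invariance and a source condition. Under the tangential cone condition alone, the iteration can diverge even for exact data.
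\end{abstract}

\keywords{Ill-posed inverse problems, Nesterov acceleration, convex penalty, discrepancy principle, convergence rates}
\maketitle

\section{\bf Introduction}

Let $F:\dom(F)\subset X\to Y$ be a linear or nonlinear operator between real Hilbert spaces, and let
\begin{equation}\label{eq}
F(x)=y
\end{equation}
be a solvable but ill-posed equation. Its right hand side is known only through data $y^\d$ with $\|y^\d-y\|\le\d$. Prior knowledge such as sparsity, positivity or small total variation is encoded in a strongly convex penalty $\R:X\to(-\infty,\infty]$. With $\nabla\R^*(\xi)=\arg\min_x\{\R(x)-\l\xi,x\r\}$, the Landweber-type method reads
\begin{equation}\label{Land}
x_n=\nabla\R^*(\xi_n),\qquad \xi_{n+1}=\xi_n-\a F'(x_n)^*(F(x_n)-y^\d).
\end{equation}
We suppress the dependence of the iterates on $y^\d$. The method is usually stopped by the discrepancy principle, that is, at the first $n$ with
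\begin{equation}\label{DP}
\|F(x_n)-y^\d\|\le\tau\d,
\end{equation}
where $\tau>1$. For suitable $\a$ and $\tau$ this gives a regularization method (\cite{HNS,JW}) whenever $F$ satisfies, locally, the tangential cone condition
\begin{equation}\label{TCC}
\|F(x)-F(\bar x)-F'(\bar x)(x-\bar x)\|\le\eta\|F(x)-F(\bar x)\|,\qquad \eta<1.
\end{equation}
Convergence rates for general $\R$ were obtained in \cite{J22} for linear $F$ and in \cite{J25} for nonlinear $F$. The method is slow: under the benchmark source condition, the error $O(\d^{1/2})$ costs $O(\d^{-1})$ iterations.

Jin \cite{J16} proposed to speed up \eqref{Land} by Nesterov's extrapolation \cite{N83}. In the form given in \cite{JH}, with a constant step-size, the iteration is
\begin{equation}\label{NAG}
\begin{aligned}
\hat\xi_n&=\xi_n+\beta_n(\xi_n-\xi_{n-1}), & \hat x_n&=\nabla\R^*(\hat\xi_n),\\
\xi_{n+1}&=\hat\xi_n-\a F'(\hat x_n)^*(F(\hat x_n)-y^\d),\quad & x_{n+1}&=\nabla\R^*(\xi_{n+1}),
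\end{aligned}
\end{equation}
where $\xi_{-1}=\xi_0$, $\beta_n=(n-1)/(n+\gamma)$ and $\gamma\ge2$. For linear $F$ and $\R=\frac12\|\cdot\|^2+\|\cdot\|_{\ell^1}$, it is the accelerated linearized Bregman method \cite{HMG}.

The iteration performs very well in experiments, but its theory is incomplete. For linear $F$ and quadratic $\R$, Neubauer \cite{Neu} and Kindermann \cite{K} justified the discrepancy principle by spectral arguments. For linear $F$ and general $\R$, rates are known under \emph{a priori} stopping rules, which require knowledge of the source condition (\cite{MRVV,J22}); see \cite{CGRV,MBR} for related accelerated schemes. For nonlinear $F$ and quadratic $\R$, see \cite{HR18}. Jin and Huang \cite{JH} describe the regularization property of \eqref{NAG} beyond the linear quadratic case as largely open. This gap motivated the two-point gradient methods \cite{HR17,ZWJ} and the adaptive heavy ball method \cite{JH}. These choose the momentum so that the error decreases monotonically. Their convergence under \eqref{DP} and \eqref{TCC} is proved, while their acceleration is supported by numerical evidence.

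In this paper we show that \eqref{NAG}, stopped by \eqref{DP}, is \emph{not} a regularization method. For every $\gamma$ and $\tau$, the accelerated linearized Bregman method fails for the diagonal operator with singular values $i^{-a}$ (Theorem \ref{thm:fail}). The benchmark source condition does not rescue the principle (Theorem \ref{thm:never}). A different threshold in \eqref{DP} works for all linear problems exactly when it is at least of order $\sqrt\d$ (Theorem \ref{thm:threshold}).

We also show that the remedy requires no change to the iteration. For linear $F$, stop at the first $n\ge 1$ with
\begin{equation}\label{ADP}
\Big\|\sum_{k=0}^{n-1}(k+\gamma)\,(F(\hat x_k)-y^\d)\Big\|\le\tau\d\sum_{k=0}^{n-1}(k+\gamma).
\end{equation}
For every strongly convex $\R$, every $\gamma\ge2$ and every $\tau>1$, the resulting index $n_\d$ and the ordinary iterate $x_{n_\d}$ satisfy
\[
\|x_{n_\d}-x^\dag\|^2\le C\big(\Phi(\d)+\d^2\big),\qquad
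n_\d\le C\Big(1+\frac{\sqrt{\Phi(\d)}}{\d}\Big)
\]
(Theorem \ref{thm:linear}). Here $\Phi$ is the smallest function for which the sought solution $x^\dag$ satisfies a variational source condition, and $\Phi(\d)\to0$ in all cases. Under the benchmark source condition this gives the error $O(\d^{1/2})$ in $O(\d^{-1/2})$ iterations. Theorem \ref{thm:nonlinear} gives the same bounds for a class of nonlinear problems that includes the one in \cite{J25}. Some hypothesis beyond \eqref{TCC} is necessary, since \eqref{NAG} can diverge for exact data with arbitrarily small $\eta$ (Theorem \ref{thm:TCC}).

The positive results use known tools. The energy inequality and the weighted averages come from the primal-dual analysis of Nesterov \cite{N05} and Tseng \cite{T}; see \cite{Sak} for objectives that are unbounded below. We treat gradient errors in the manner of \cite{SLB}, and we link the dual function to source conditions by Fenchel duality as in \cite{J22}. A precedent for replacing \eqref{DP} by a rule involving all earlier residuals is Hanke's work \cite{H95} on the minimal error conjugate gradient method. To our knowledge, the \emph{a posteriori} theory of \eqref{NAG} given here and the counterexamples are new.

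Section \ref{sect2} states the assumptions and the algorithm and derives the basic estimates. Section \ref{sect3} proves the convergence theorems, and Section \ref{sect4} contains the counterexamples.

\section{\bf Nesterov's method with an averaged discrepancy principle}\label{sect2}

\subsection{\bf Assumptions}

\begin{assumption}\label{A1}
$\R:X\to(-\infty,\infty]$ is proper and lower semi-continuous, and $\R-\sigma\|\cdot\|^2$ is convex for some $\sigma>0$.
\end{assumption}

The conjugate $\R^*$ is then differentiable, and $\nabla\R^*$ is Lipschitz with constant $1/(2\sigma)$. For $x=\nabla\R^*(\xi)$ the Bregman distance satisfies
\[
D_\R^\xi(z,x):=\R(z)-\R(x)-\l\xi,z-x\r\ge\sigma\|z-x\|^2;
\]
see \cite[Corollary 3.5.11]{Z}. Fix $\xi_0\in X$ and put $x_0=\nabla\R^*(\xi_0)$. We write $B_\rho(x)$ for the closed ball of radius $\rho$ about $x$.

\begin{assumption}\label{A2}
\emph{(a)} $x^\dag$ minimizes $D_\R^{\xi_0}(\cdot,x_0)$ among the solutions of \eqref{eq}, and $D_0:=D_\R^{\xi_0}(x^\dag,x_0)<\infty$.

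\emph{(b)} $F$ is continuously Fr\'echet differentiable on $B_\rho(x^\dag)\subset\dom(F)$ for some $\rho>0$. With $A:=F'(x^\dag)$, there are $\kappa_0,\kappa_1\ge0$ and bounded linear operators $Q(x)$ on $Y$ such that, on this ball,
\[
F'(x)=Q(x)A,\qquad \|Q(x)-I\|\le\omega(x):=\kappa_0\|x-x^\dag\|+\kappa_1\|A(x-x^\dag)\|.
\]
\end{assumption}

If $F$ is bounded and linear and \eqref{eq} has a solution in $\dom(\R)$, then Assumption \ref{A2} holds with $\rho=\infty$ and $\kappa_0=\kappa_1=0$. The case $\kappa_1=0$ is the range invariance condition of \cite{HNS,J25}. The case $\kappa_0=0$ covers $F(x)=G(Bx)$ with $B$ bounded and linear, $G'$ Lipschitz and $G'(Bx^\dag)$ invertible. Integrating (b) along a segment gives
\begin{equation}\label{taylor}
\|F(x)-y-A(x-x^\dag)\|\le\tfrac12\omega(x)\|A(x-x^\dag)\|,\qquad x\in B_\rho(x^\dag).
\end{equation}

We measure the smoothness of $x^\dag$ by
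\[
\Phi(t):=\sup\{-h(x):\|A(x-x^\dag)\|\le t\},\qquad h(x):=D_\R^{\xi_0}(x,x_0)-D_0 .
\]
A variational source condition (\cite{HKPS,J22}) is an inequality
\[
\mathcal E(x)\le h(x)+\varphi(\|A(x-x^\dag)\|),\qquad x\in\dom(\R),
\]
with $\mathcal E\ge0$ and $\varphi$ nondecreasing. Any such condition implies $\Phi\le\varphi$. In particular, the benchmark source condition
\begin{equation}\label{sc}
\xi_0+A^*\la^\dag\in\partial\R(x^\dag)\quad\text{for some }\la^\dag\in Y
\end{equation}
implies $\Phi(t)\le\|\la^\dag\|t$.

For $\la\in Y$ let $x_\la:=\nabla\R^*(\xi_0+A^*\la)$ and define the dual function
\begin{equation}\label{f}
f(\la):=D_\R^{\xi_0+A^*\la}(x^\dag,x_\la)=\max_{x\in X}\big\{\l\la,A(x-x^\dag)\r-h(x)\big\}.
\end{equation}
The maximum is attained at $x_\la$. Thus $f$ is convex and nonnegative, $f(0)=D_0$, and $\nabla f(\la)=A(x_\la-x^\dag)$ is Lipschitz with constant $\|A\|^2/(2\sigma)$.

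\begin{lemma}\label{lem:Phi}
Under Assumptions \ref{A1} and \ref{A2},
\begin{equation}\label{duality}
\Phi(t)=\inf_{\la\in Y}\{f(\la)+t\|\la\|\},\qquad t>0.
\end{equation}
Hence $0\le\Phi\le D_0$ and $\Phi(ct)\le c\Phi(t)$ for $c\ge1$. Moreover $\Phi(t)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
The Fenchel--Rockafellar formula \cite[Theorem 4.4.3]{BZ} states that
\[
\inf_x\{h(x)+g(Ax)\}=\sup_\la\{-h^*(A^*\la)-g^*(-\la)\}
\]
for proper convex $h$ and $g$, provided $g$ is finite and continuous at a point of $A(\dom h)$. Taking for $g$ the indicator function of the ball of radius $t$ about $Ax^\dag$ gives \eqref{duality}.

If $\Phi(0+)>0$, there are $c>0$ and points $\bar x_j$ with $A(\bar x_j-x^\dag)\to0$ and $h(\bar x_j)\le-c$. They satisfy $\sigma\|\bar x_j-x_0\|^2\le D_0$, so they have a weak cluster point $\bar x$, with $A(\bar x-x^\dag)=0$ and $h(\bar x)\le-c$. For small $s>0$, the point $x^\dag+s(\bar x-x^\dag)$ solves \eqref{eq} by \eqref{taylor}, and $h$ is negative there by convexity. This contradicts Assumption \ref{A2} (a).
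\end{proof}

\subsection{\bf The method}

Put $t_k:=(k+\gamma)/\gamma$ and $T_n:=\sum_{k<n}t_k$, where sums over $k<n$ start at $k=0$. Since $T_n=n(1+t_{n-1})/2$ and $n/\gamma\le t_{n-1}\le n$, we have for $n\ge1$
\begin{equation}\label{T}
\frac{n^2}{2\gamma}\le T_n\le n^2,\qquad T_n\le\gamma t_{n-1}^2,\qquad
\frac{T_n^2}{n}\le\sum_{k<n}t_k^2\le\frac{2T_n^2}{n}.
\end{equation}

\begin{algorithm}\label{alg}
Choose $\xi_0\in X$, $\a>0$, $\gamma\ge2$ and $\tau>1$. Set $\xi_{-1}=\xi_0$ and $S_0=0$. For $n=0,1,\dots$:
\begin{enumerate}
\item[(i)] Compute $\hat\xi_n$, $\hat x_n$, $r_n:=F(\hat x_n)-y^\d$ and $\xi_{n+1}$ by \eqref{NAG}.
\item[(ii)] Set $S_{n+1}=S_n+t_nr_n$.
\item[(iii)] If $\max_{k\le n+1}\|S_k\|\le\tau\d T_{n+1}$, set $n_\d=n+1$, output $x_{n_\d}=\nabla\R^*(\xi_{n_\d})$ and stop.
\end{enumerate}
\end{algorithm}

Each step needs one evaluation each of $F$, $F'(\cdot)^*$ and $\nabla\R^*$, exactly as in \eqref{Land}. Without the maximum, the test in (iii) is \eqref{ADP}. We use the maximum only for nonlinear $F$.

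For the rest of this section let Assumptions \ref{A1} and \ref{A2} hold, let
\[
\mu:=\frac{\a\|A\|^2}{2\sigma}\le1,
\]
and disregard the stopping test. As long as $\hat x_k\in B_\rho(x^\dag)$, put $g_k:=Q(\hat x_k)^*r_k$. Starting from $\la_0=z_0=0$, define
\[
\hat\la_k=\frac{(t_k-1)\la_k+z_k}{t_k},\qquad z_{k+1}=z_k-\a t_kg_k,\qquad
\la_{k+1}=\frac{(t_k-1)\la_k+z_{k+1}}{t_k}.
\]
Then $\la_{k+1}=\hat\la_k-\a g_k$. For $k\ge1$ we have $z_k-\la_k=(t_{k-1}-1)(\la_k-\la_{k-1})$, and so $\hat\la_k=\la_k+\beta_k(\la_k-\la_{k-1})$. Therefore $\xi_k=\xi_0+A^*\la_k$, $\hat\xi_k=\xi_0+A^*\hat\la_k$, and
\[
f(\la_k)=D_\R^{\xi_k}(x^\dag,x_k)\ge\sigma\|x_k-x^\dag\|^2 .
\]
Thus \eqref{NAG} is Nesterov's method for $f$, with $g_k$ in place of the gradient $p_k:=\nabla f(\hat\la_k)=A(\hat x_k-x^\dag)$. We write
\begin{gather*}
e_k:=\a t_k\|g_k-p_k\|,\qquad Z_n:=\max_{k\le n}\|z_k\|,\qquad
G_n:=\a\Big(\sum_{k<n}t_k^2\|g_k\|^2\Big)^{1/2},\\
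P_n:=\min_{\zeta\in Y}\big(\|\zeta\|^2+2\a T_nf(\zeta)\big)^{1/2}.
\end{gather*}
Since $\la_k$ is a convex combination of $z_0,\dots,z_k$, we have $\|\la_k\|\le Z_k$. Testing $P_n$ with $\zeta=0$ and with almost minimizers in \eqref{duality} gives
\begin{equation}\label{P}
P_n^2\le2\a T_nD_0,\qquad P_n^2\le\frac{\Phi(t)^2}{t^2}+2\a T_n\Phi(t)\quad(t>0).
\end{equation}
In particular $P_n/n\to0$ as $n\to\infty$.

\begin{lemma}\label{lem:energy}
Let $n\ge1$ and $\hat x_0,\dots,\hat x_{n-1}\in B_\rho(x^\dag)$. For all $\zeta\in Y$ and all $f_*\le\min_{1\le k\le n}f(\la_k)$,
\begin{multline*}
2\a t_{n-1}^2(f(\la_n)-f_*)+\|z_n-\zeta\|^2+(1-\mu)G_n^2\\
\le\|\zeta\|^2+2\a\sum_{k<n}t_k\big(\l\zeta,p_k\r-h(\hat x_k)-f_*\big)+2\sum_{k<n}e_k\|z_{k+1}-\zeta\|.
\end{multline*}
\end{lemma}

\begin{proof}
The Lipschitz continuity of $\nabla f$ gives
\[
f(\la_{k+1})\le f(\hat\la_k)-\a\l p_k,g_k\r+\tfrac12\a\mu\|g_k\|^2 .
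\]
By convexity $f(\hat\la_k)\le f(\la_k)+\l p_k,\hat\la_k-\la_k\r$, and by \eqref{f} $f(\hat\la_k)=\l p_k,\hat\la_k\r-h(\hat x_k)$. Adding these two relations with the weights $t_k-1$ and $1$ yields
\[
t_kf(\hat\la_k)\le(t_k-1)f(\la_k)+\l p_k,z_k\r-h(\hat x_k).
\]
Hence
\begin{align*}
t_k^2(f(\la_{k+1})-f_*)&\le t_k(t_k-1)(f(\la_k)-f_*)\\
&\quad+t_k\big(\l p_k,z_{k+1}\r-h(\hat x_k)-f_*\big)+\tfrac12\a\mu t_k^2\|g_k\|^2 .
\end{align*}
Since $\a t_kg_k=z_k-z_{k+1}$, we also have
\[
2\a t_k\l p_k,z_{k+1}-\zeta\r\le\|z_k-\zeta\|^2-\|z_{k+1}-\zeta\|^2-\a^2t_k^2\|g_k\|^2+2e_k\|z_{k+1}-\zeta\|.
\]
Multiply the former inequality by $2\a$, insert the latter, and sum over $k<n$. The sum telescopes because $t_0=1$ and, as $\gamma\ge2$, $t_k(t_k-1)\le t_{k-1}^2$ for $k\ge1$.
\end{proof}

The next lemma draws two consequences. The first will bound the stopping index. The second controls the last iterate by the averaged residual, however early the test is passed.

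\begin{lemma}\label{lem:bounds}
In the situation of Lemma \ref{lem:energy}, let
\[
W_n:=P_n+\sum_{k<n}e_k+\Big(\sum_{k<n}e_k^2\Big)^{1/2},\qquad \bar p_n:=\frac1{T_n}\sum_{k<n}t_kp_k .
\]
Then
\begin{gather}
2\a t_{n-1}^2f(\la_n)+(1-\mu)G_n^2\le W_n^2,\qquad Z_n\le P_n+W_n,\label{b1}\\
f(\la_n)\le\gamma\,\Phi(\|\bar p_n\|)+\frac{\gamma Z_n}{\a T_n}\sum_{k<n}e_k.\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\zeta$ attain the minimum in $P_n$, so that $\|\zeta\|\le P_n$. Put $E_j:=P_n^2+2\sum_{k<j}e_k\|z_{k+1}-\zeta\|$ for $0\le j\le n$. By \eqref{f}, $\l\zeta,p_k\r-h(\hat x_k)\le f(\zeta)$. Lemma \ref{lem:energy} with $f_*=0$ therefore gives
\[
2\a t_{j-1}^2f(\la_j)+\|z_j-\zeta\|^2+(1-\mu)G_j^2\le E_j,\qquad1\le j\le n.
\]
It follows that $E_{j+1}\le E_j+2e_j\sqrt{E_{j+1}}$, and so $\sqrt{E_{j+1}}\le e_j+(E_j+e_j^2)^{1/2}$ for $j<n$. By induction and the triangle inequality in $\mathbb R^2$,
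\[
\sqrt{E_j}\le\sum_{k<j}e_k+\Big(P_n^2+\sum_{k<j}e_k^2\Big)^{1/2}\le W_n .
\]
This proves \eqref{b1}.

Next let $\bar x_n:=T_n^{-1}\sum_{k<n}t_k\hat x_k$. Then $A(\bar x_n-x^\dag)=\bar p_n$, and the convexity of $h$ gives
\[
-\sum_{k<n}t_kh(\hat x_k)\le-T_nh(\bar x_n)\le T_n\Phi(\|\bar p_n\|).
\]
Now \eqref{b2} follows from Lemma \ref{lem:energy} with $\zeta=0$ and $f_*=0$, together with $T_n\le\gamma t_{n-1}^2$.
\end{proof}

\section{\bf Convergence analysis}\label{sect3}

For $\d>0$ and a constant $K\ge1$ put $N:=\lceil K(1+\sqrt{\Phi(\d)}/\d)\rceil$. By \eqref{T}, $\Phi(\d)/(\d^2T_N)\le2\gamma/K^2$. Hence \eqref{P} with $t=\d$ gives
\[
\frac{P_N}{\a\d T_N}\le\frac{2\gamma}{\a K^2}+\frac2K\sqrt{\frac\gamma\a}.
\]
We fix $K$, depending only on $\a,\gamma,\tau$, so large that
\begin{equation}\label{N1}
2P_N+\a\d T_N\big(1+\sqrt{2/N}\big)\le\tfrac12(\tau+1)\a\d T_N .
\end{equation}
Note also that
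\begin{equation}\label{N2}
\d^2T_N\le\d^2N^2\le8K^2(\Phi(\d)+\d^2).
\end{equation}
The index $N$ is used only in the proofs.

\begin{theorem}\label{thm:linear}
Let Assumption \ref{A1} hold, let $F=A$ be bounded and linear, and let \eqref{eq} have a solution in $\dom(\R)$. Let $\a\|A\|^2\le2\sigma$, $\gamma\ge2$ and $\tau>1$. Then for all $\d>0$ and $\|y^\d-y\|\le\d$, Algorithm \ref{alg} terminates, and
\begin{equation}\label{main}
D_\R^{\xi_{n_\d}}(x^\dag,x_{n_\d})\le C\big(\Phi(\d)+\d^2\big),\qquad
n_\d\le C\Big(1+\frac{\sqrt{\Phi(\d)}}\d\Big),
\end{equation}
where $C$ depends only on $\a,\gamma,\tau$. In particular $\|x_{n_\d}-x^\dag\|\to0$ and $\d n_\d\to0$ as $\d\to0$. The same holds if $n_\d$ is the first $n\ge1$ satisfying \eqref{ADP}.
\end{theorem}

\begin{proof}
Here $g_k=r_k=p_k+y-y^\d$, so $z_k=-\a S_k$ and $e_k\le\a\d t_k$. By \eqref{b1}, \eqref{T} and \eqref{N1},
\[
\a\max_{k\le N}\|S_k\|=Z_N\le2P_N+\a\d T_N\big(1+\sqrt{2/N}\big)\le\tau\a\d T_N .
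\]
Thus $n:=n_\d\le N$ for either rule. Either rule also gives $\|\bar p_n\|\le\|S_n\|/T_n+\d\le(\tau+1)\d$. From \eqref{b2} and $Z_n\le Z_N$ we obtain
\[
f(\la_n)\le\gamma(\tau+1)\Phi(\d)+\gamma\tau\a\d^2T_N .
\]
Now \eqref{N2} gives \eqref{main}, and the limits follow from Lemma \ref{lem:Phi}.
\end{proof}

If $\Phi(t)\le Mt^q$ with $0<q\le1$, then \eqref{main} yields
\[
\|x_{n_\d}-x^\dag\|=O(\d^{q/2}),\qquad n_\d=O(\d^{(q-2)/2}).
\]
The corresponding iteration count for \eqref{Land} is $O(\d^{q-2})$; see \cite{J22}. For $\R=\frac12\|\cdot\|^2$ and $x^\dag-x_0\in\operatorname{Ran}((A^*A)^\nu)$ with $0<\nu\le1/2$, the interpolation inequality gives $q=4\nu/(2\nu+1)$. We then recover the optimal error $O(\d^{2\nu/(2\nu+1)})$ and the count $O(\d^{-1/(2\nu+1)})$ of the optimal semi-iterative methods (\cite{EHN,H91}). It is in this sense that \eqref{main} is order optimal.

For later use we note that, in the linear case, \eqref{b1} also gives
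\begin{equation}\label{apriori}
f(\la_n)+(1-\mu)\frac{G_n^2}{n^2}\le C\Big(\frac{P_n}n+n\d\Big)^2,\qquad n\ge1,\ \d\ge0.
\end{equation}
In particular, the iterates converge for exact data.

For nonlinear $F$, the nonlinearity acts as a further error in the dual gradient. We absorb it by the term $(1-\mu)G_n^2$.

\begin{theorem}\label{thm:nonlinear}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $\mu<1$, $\gamma\ge2$ and $\tau>1$. Suppose that either $\kappa_0=0$, or $\Phi(t)\le Mt^q$ for all $t>0$ with some $q\in(2/3,1]$. Then there is $\ep>0$, depending only on $\sigma,\a,\mu,\gamma,\tau,\rho,\kappa_0,\kappa_1,M,q$, with the following property. If $\d>0$ and $D_0+\d^2\le\ep^2$, then Algorithm \ref{alg} is well-defined, terminates, and satisfies \eqref{main}.
\end{theorem}

\begin{proof}
In this proof $C$ depends only on the listed constants. Put
\begin{gather*}
d_k:=\|\hat x_k-x^\dag\|,\qquad v_k:=\|g_k\|+\d,\qquad u_k:=\|F(\hat x_k)-y-p_k\|+\|g_k-r_k\|,\\
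U_n:=\a\sum_{k<n}t_ku_k,\qquad V_n:=\a\Big(\sum_{k<n}t_k^2v_k^2\Big)^{1/2},\qquad B_n:=P_n+\a\d T_n .
\end{gather*}
Directly from the definitions,
\begin{equation}\label{n1}
\begin{gathered}
e_k\le\a t_k(\d+u_k),\qquad V_n\le G_n+\a\d T_n,\\
\|z_n+\a S_n\|\le U_n,\qquad \a\|T_n\bar p_n-S_n\|\le\a\d T_n+U_n .
\end{gathered}
\end{equation}
If $d_k\le\rho$ and $\omega(\hat x_k)\le1/4$, then $\|r_k\|\le\frac43\|g_k\|$, and \eqref{taylor} gives $\|p_k\|\le\frac87(\|r_k\|+\d)\le2v_k$. In this case
\begin{equation}\label{n2}
u_k\le3\omega(\hat x_k)v_k\le3\kappa_0d_kv_k+6\kappa_1v_k^2,\qquad v_k\le C(d_k+\d).
\end{equation}
Let $\theta:=\sqrt{1-\mu}\,\min\{\frac14,\frac{\tau-1}{36\tau}\}$.

\emph{Step 1.} We show by induction that, for small $\ep$ and all $0\le n\le N$,
\begin{equation}\label{ind}
d_k\le\rho\ \text{ and }\ \omega(\hat x_k)\le\tfrac14\quad(k<n),\qquad U_n\le\theta V_n .
\end{equation}
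This is trivial for $n=0$. If \eqref{ind} holds at an index $j\ge1$, then \eqref{n1} and \eqref{b1} give $W_j\le2B_j+2U_j$ and $\sqrt{1-\mu}\,V_j\le3B_j+2\theta V_j$. Hence
\begin{equation}\label{n3}
V_j\le\frac{6B_j}{\sqrt{1-\mu}},\qquad W_j\le5B_j,\qquad Z_j\le6B_j .
\end{equation}
By \eqref{b1} it follows that $\|x_j-x^\dag\|\le CB_j/j$. Also $\|\hat x_j-x_j\|\le C\|z_j-\la_j\|/t_j\le CB_j/j$. Using \eqref{P}, \eqref{N2} and $\Phi\le D_0$, we get
\begin{equation}\label{n4}
d_j\le CB_j/j\le C(P_j/j+N\d)\le C\ep .
\end{equation}
Moreover $d_0\le\ep/\sqrt\sigma$.

Now let \eqref{ind} hold at $0,\dots,n$, where $n<N$. Then $d_n\le C\ep$, so $d_n\le\rho$ and $\omega(\hat x_n)\le1/4$ for small $\ep$. For $0\le j\le n$, \eqref{n2}, \eqref{n3} and \eqref{n4} give $V_{j+1}\le V_j+\a t_jv_j\le C\ep t_j$. Therefore
\[
\a t_jv_j^2=\frac{V_{j+1}^2-V_j^2}{\a t_j}\le C\ep\,(V_{j+1}-V_j).
\]
Summing \eqref{n2} and using the Cauchy--Schwarz inequality, we obtain
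\[
U_{n+1}\le\Big[3\kappa_0\Big(\sum_{j\le n}d_j^2\Big)^{1/2}+C\ep\Big]V_{n+1}.
\]
If $\kappa_0=0$, the bracket is at most $\theta$ for small $\ep$. Otherwise, \eqref{P} with $t=j^{-2/(2-q)}$ gives $P_j^2/j^2\le Cj^{-2q/(2-q)}$, and the definition of $N$ gives $N^3\d^2\le C(\d^2+\d^{3q/2-1})$. Thus, by \eqref{n4},
\[
\sum_{j\le n}d_j^2\le C\Big(\ep^2+\ep^{3q/2-1}+\sum_{j=1}^\infty\min\big\{\ep^2,j^{-2q/(2-q)}\big\}\Big).
\]
Since $q>2/3$, the right hand side tends to $0$ with $\ep$. So the bracket is again at most $\theta$ for small $\ep$, independently of $n$ and $\d$. This proves \eqref{ind}.

\emph{Step 2.} We show that $n_\d\le N$. By \eqref{N1}, $B_N\le\tau\a\d T_N$. Hence \eqref{n3} and the choice of $\theta$ give $3U_N\le\frac12(\tau-1)\a\d T_N$. From \eqref{n1}, \eqref{b1} and \eqref{N1} we conclude that
\[
\a\max_{k\le N}\|S_k\|\le Z_N+U_N\le2P_N+\a\d T_N\big(1+\sqrt{2/N}\big)+3U_N\le\tau\a\d T_N .
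\]

\emph{Step 3.} Let $n=n_\d$. The stopping test and \eqref{n1} give $Z_n\le\tau\a\d T_n+U_n$. Choose $\zeta\in\{\la_1,\dots,\la_n\}$ with the smallest value of $f$, and apply Lemma \ref{lem:energy} with $f_*=f(\zeta)$. The first sum there is nonpositive by \eqref{f}, and $\|\zeta\|\le Z_n$. Hence
\[
(1-\mu)G_n^2\le Z_n^2+4Z_n\sum_{k<n}e_k\le\Big(Z_n+2\sum_{k<n}e_k\Big)^2 .
\]
With \eqref{ind} and \eqref{n1} this gives
\[
4U_n\le\sqrt{1-\mu}\,V_n\le(\tau+3)\a\d T_n+3U_n ,
\]
so $U_n\le(\tau+3)\a\d T_n$. Consequently $Z_n$, $\sum_{k<n}e_k$ and $\a T_n\|\bar p_n\|$ are all at most $(2\tau+4)\a\d T_n$. By \eqref{b2},
\[
f(\la_n)\le\gamma(2\tau+4)\Phi(\d)+\gamma(2\tau+4)^2\a\d^2T_N ,
\]
and \eqref{N2} completes the proof.
\end{proof}

Under \eqref{sc} we have $D_0\le\|A\|^2\|\la^\dag\|^2/(4\sigma)$. Theorem \ref{thm:nonlinear} therefore applies whenever $\|\la^\dag\|$ and $\d$ are small, and gives the error $O(\d^{1/2})$ after $O(\d^{-1/2})$ iterations. If $\kappa_0=0$, it gives local convergence without any source condition.

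\section{\bf Counterexamples}\label{sect4}

Let $X=Y=\ell^2$ over a countable index set, with coordinates written $x(i)$. We consider
\begin{equation}\label{diag}
(Ax)(i)=s_ix(i),\qquad \R(x)=\tfrac12\|x\|^2+\sum_iw_i|x(i)|,\qquad \xi_0=0,
\end{equation}
where $0<s_i\le1$ and $w_i\ge0$. Here $\sigma=1/2$. In all the examples $\gamma\ge2$ and $0<\a\le1$ are arbitrary and fixed.

The iteration \eqref{NAG} decouples. A coordinate with singular value $s$, weight $w$ and datum $b$ obeys
\begin{equation}\label{scalar}
\xi_{n+1}=\hat\xi_n+\a s(b-s\hat x_n),
\end{equation}
where $x_n$ and $\hat x_n$ are the images of $\xi_n$ and $\hat\xi_n$ under $\xi\mapsto\operatorname{sign}(\xi)\max\{|\xi|-w,0\}$.

The mechanism is as follows. While $|\hat\xi_n|\le w$ there is no restoring force, so even a tiny datum builds up momentum. The coordinate then overshoots, and for about $1/s$ steps its residual is much larger than $b$. We time these overshoots so that, over a long period, at least one is always in progress.

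Let $c_1^*:=1$, $c_k^*:=(k+\gamma)/(\gamma+2)$ for $k\ge2$, and $H_n:=\sum_{k=1}^nc_k^*$. The sequence $c_k^*$ is nondecreasing, and
\begin{equation}\label{H}
c_{k+1}^*=\beta_kc_k^*+1,\qquad\frac k{\gamma+2}\le c_k^*\le k,\qquad\frac{n^2}{2(\gamma+2)}\le H_n\le n^2 .
\end{equation}

\begin{lemma}\label{lem:scalar}
Consider \eqref{scalar} with $b>0$ and $\xi_{-1}=\xi_0=0$.
\begin{enumerate}
\item[(i)] If $\a sbH_{n+1}\le w$, then $x_k=\hat x_k=0$ for $k\le n$, and $\xi_k=\a sbH_k$ for $k\le n+1$.
\item[(ii)] Let $J,m$ be positive integers with $sJ\le1/6$ and $m\ge24(\gamma+2)J$, and let
\begin{equation}\label{b}
b=\frac{w}{\a sH_m}\le\frac{2(\gamma+2)w}{\a sm^2}.
\end{equation}
Then $\hat x_n\ge x_n\ge wJ/(2m)$ for $m+J\le n\le m+2J$.
\item[(iii)] If $b\ge sw$, then $x_n\ge b/(2s)$ for all $n\ge4\gamma/(s\sqrt\a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By induction and \eqref{H}, $\xi_k=\a sbH_k$ and $\hat\xi_k=\a sb(H_{k+1}-1)$ lie in $[0,w]$ for $k\le n$. One more step gives $\xi_{n+1}=\a sbH_{n+1}$.

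(ii) Put $v_j:=\xi_{m+j}-\xi_{m+j-1}$ and $v:=v_0$. By (i),
\[
\xi_m=w,\qquad v=wc_m^*/H_m\ge w/m,\qquad \a sb=v/c_m^*\le(\gamma+2)v/m .
\]
We claim that $|v_j-v|\le v/2$ for $0\le j\le2J$. Suppose this holds up to some $j<2J$. For $0\le k\le j$ we then have $\hat x_{m+k}=v_1+\dots+v_k+\beta_{m+k}v_k\in[0,2(k+1)v]$. Since $1-\beta_{m+k}\le(\gamma+2)/m$,
\[
|v_{k+1}-v_k|\le(1-\beta_{m+k})v_k+\a sb+\a s^2\hat x_{m+k}\le v\Big(\frac{3(\gamma+2)}m+2s^2(k+1)\Big).
\]
Summation gives $|v_{j+1}-v|\le v\,(6(\gamma+2)J/m+6s^2J^2)\le v(\frac14+\frac16)$, which proves the claim. Hence $\hat x_{m+j}\ge x_{m+j}\ge jv/2$ for $0\le j\le2J$.

(iii) Regard $b$ as exact data of a scalar problem with solution $x^*=b/s$. Its dual function vanishes at $(x^*+w)/s\le2x^*/s$. Thus \eqref{b1} gives $\sqrt\a\,t_{n-1}|x_n-x^*|\le2x^*/s$, and the assertion follows from $t_{n-1}\ge n/\gamma$.
\end{proof}

Our first example is the accelerated linearized Bregman method for a mildly ill-posed problem.

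\begin{theorem}\label{thm:fail}
Let $a>0$, $1<p<3/2$ and $\tau>1$. In \eqref{diag} take $s_i=i^{-a}$ and $w_i=1$, and let $x^\dag(i)=i^{-p}$ for $i\ge1$. Put $\nu:=a+p-1/2$. There is $c>0$ such that, for every small $\d>0$, there are data with $\|y^\d-y\|\le\d$ and an integer $N_1$ for which
\begin{align*}
&\|Ax_n-y^\d\|>\tau\d\ \text{ and }\ \|A\hat x_n-y^\d\|>\tau\d&&\text{for all }n\le N_1,\\
&\|x_n-x^\dag\|\ge c\,\d^{-(3-2p)/(6\nu)}&&\text{for all }n\ge N_1 .
\end{align*}
For these data the discrepancy principle terminates, and the error of its output tends to infinity as $\d\to0$.
\end{theorem}

\begin{proof}
All constants, including those implied by $\asymp$, are independent of $\d$. We have $\sum_{i\ge I}y(i)^2\sim I^{-2\nu}/(2\nu)$ as $I\to\infty$. So there are integers $I<L$ with $I\asymp L\asymp\d^{-1/\nu}$ and
\[
\sum_{I\le i<L}y(i)^2>\tau^2\d^2,\qquad\sum_{i\ge L}y(i)^2\le\frac{\d^2}9 .
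\]
Set $y^\d(i)=y(i)$ for $i<L$. For $i\ge L$ set $y^\d(i)=0$, except on the coordinates chosen in Steps 2 and 3. Each of these two steps will use data of norm at most $\d/3$, so $\|y^\d-y\|\le\d$.

\emph{Step 1.} Let $N_0:=\lfloor I^{a+p/2}\rfloor-1$. By Lemma \ref{lem:scalar} (i), the coordinates $I\le i<L$ of $x_n$ and $\hat x_n$ vanish for $n\le N_0$. Both residuals therefore exceed $\tau\d$ for $n\le N_0$.

\emph{Step 2.} Let $J:=\lfloor L^a/6\rfloor$ and $c_1:=2^{-a}/12$. Then $c_1\le s_iJ\le1/6$ for $L\le i<2L$, and $\d^2J^2\asymp L^{1-2p}$. Put
\[
l_0:=\lfloor N_0/J\rfloor-1\asymp L^{p/2},\qquad l_1:=\lfloor c_2L^{2p/3}\rfloor,\qquad
k_l:=\big\lceil(2(\tau+1)\d lJ/c_1)^2\big\rceil .
\]
Since $p<3/2$, we can fix $c_2>0$ so small that
\[
\sum_{l=l_0}^{l_1}k_l\le l_1+CL^{1-2p}l_1^3\le L .
\]
For small $\d$ we have $24(\gamma+2)\le l_0<l_1$. Choose disjoint sets $\Gamma_l\subset[L,2L)$ of $k_l$ indices each, for $l_0\le l\le l_1$. On $\Gamma_l$ define $y^\d(i)$ by \eqref{b} with $m=lJ$, so that $y^\d(i)\le C/(l^2J)$. The squared norm of all these entries is at most
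\[
C\sum_{l\ge l_0}\Big(\frac1{l^4J^2}+\frac{\d^2}{l^2}\Big)\le C\d^2\big(L^{p/2-1}+L^{-p/2}\big)\le\frac{\d^2}9
\]
for small $\d$.

Let $(l+1)J\le n\le(l+2)J$. By Lemma \ref{lem:scalar} (ii), the restrictions of $Ax_n$ and $A\hat x_n$ to $\Gamma_l$ have norm at least $\sqrt{k_l}\,c_1/(2lJ)\ge(\tau+1)\d$. Hence both residuals exceed $\tau\d$. These intervals cover $[N_0,N_1]$, where $N_1:=l_1J\asymp L^{a+2p/3}$.

\emph{Step 3.} Let $j:=\lfloor(\sqrt\a N_1/(4\gamma))^{1/a}\rfloor$. Then $j\ge2L$ for small $\d$, and we set $y^\d(j)=\d/3$. We have $N_1\ge4\gamma/(s_j\sqrt\a)$ and
\[
\d/s_j\asymp\d N_1\asymp L^{1/2-p/3}\asymp\d^{-(3-2p)/(6\nu)}\to\infty .
\]
Lemma \ref{lem:scalar} (iii) gives $x_n(j)\ge\d/(6s_j)$ for all $n\ge N_1$, whereas $x^\dag(j)\le1$. This is the lower bound on the error.

Finally, $y^\d$ has finite support and so lies in $A(\dom\R)$. By \eqref{apriori}, applied with $y^\d$ as exact data, $Ax_n\to y^\d$. Hence \eqref{DP} is eventually satisfied.
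\end{proof}

On the same problem, Algorithm \ref{alg} has error $O(\d^{(p-1)/(2\nu)})$. To see this, insert into \eqref{duality} the vector with $\la(i)=(1+x^\dag(i))/s_i$ for $i\le t^{-1/\nu}$ and $\la(i)=0$ otherwise. This gives $\Phi(t)=O(t^{(p-1)/\nu})$.

The next two examples contain a coordinate $0$ with $w_0=0$, $x^\dag(0)=1$ and exact datum $s_0$. For this coordinate, $1-x_n(0)$ is a polynomial in $s_0$ with constant term $1$. We fix $s_0\in(0,1)$ outside the countably many zeros of these polynomials. Then
\begin{equation}\label{first}
\|Ax_k-y^\d\|\ge\pi_n:=\min_{j\le n}s_0|1-x_j(0)|>0,\qquad k\le n,
\end{equation}
and $\pi_n$ does not depend on the other coordinates.

\begin{theorem}\label{thm:never}
Let $\tau>1$. There is a problem \eqref{diag} with compact $A$, whose solution has one nonzero entry and satisfies \eqref{sc}, with the following property. For some sequence $\d_j\to0$ and data with $\|y^{\d_j}-y\|\le\d_j$, the inequality \eqref{DP} holds for no $n$, and $\|x_n\|\to\infty$ as $n\to\infty$.
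\end{theorem}

\begin{proof}
Let $l_0\ge72(\gamma+2)$ be an integer to be fixed. For $j\ge1$ put $n_j:=(l_0+j)^2+3(l_0+j)$, and choose $0<\d_j<\min\{1/j,\pi_{n_j}/\tau\}$. Besides the coordinate $0$, take one coordinate $(j,l)$ for each $j\ge1$ and $l\ge l_0+j$, with
\[
s=\frac1{18l},\qquad w=24\tau\d_jl^2,\qquad x^\dag(j,l)=0 .
\]
Each $l$ occurs finitely often, so $A$ is compact. Condition \eqref{sc} holds with $\la^\dag=x^\dag/s_0$.

For fixed $j$, let $y^{\d_j}$ differ from $y$ only at the coordinates $(j,l)$, where it is given by \eqref{b} with $m=l^2$. These entries are at most $C\d_j/l$ with $C=C(\a,\gamma,\tau)$. Thus $\|y^{\d_j}-y\|\le\d_j$ if $l_0$ is large enough.

Lemma \ref{lem:scalar} (ii) with $J=3l$ gives $x_n(j,l)\ge36\tau\d_jl$ for $l^2+3l\le n\le l^2+6l$. The residual in this coordinate is then at least $2\tau\d_j-\d_j>\tau\d_j$. These intervals cover $[n_j,\infty)$, and \eqref{first} deals with $n\le n_j$.
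\end{proof}

One might try to save \eqref{DP} by enlarging its threshold. The next result determines how large it has to be.

\begin{theorem}\label{thm:threshold}
Let $\psi(\d)>0$ with $\psi(\d)\to0$ as $\d\to0$. Stop \eqref{NAG}, for linear $F=A$, at the first index $n_\d$ with $\|Ax_{n_\d}-y^\d\|\le\psi(\d)$.
\begin{enumerate}
\item[(i)] Let $\liminf_{\d\to0}\psi(\d)/\sqrt\d>0$. Then for every problem as in Theorem \ref{thm:linear} with $\mu<1$, the index $n_\d$ is finite for small $\d$, and $x_{n_\d}\to x^\dag$.
\item[(ii)] Let $\liminf_{\d\to0}\psi(\d)/\sqrt\d=0$. Then there are a problem \eqref{diag} with compact $A$, $\|A\|<1$ and $x^\dag\in\dom(\R)$, and data with $\|y^{\d_j}-y\|\le\d_j\to0$, such that $\|x_{n_{\d_j}}\|\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have $\|Ax_{k+1}-y^\d\|\le(1+\mu)\|r_k\|$. So if $n_\d>n$, then $\|r_k\|>\psi(\d)/2$ for all $k<n$. By \eqref{T} and \eqref{apriori} this implies
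\[
\psi(\d)\sqrt n\le C(P_n/n+n\d).
\]
For $n=\lceil\ep/\d\rceil$ and $\d\to0$, this becomes $c\sqrt\ep\le C\ep+o(1)$, which fails for each small $\ep>0$. Hence $n_\d$ is finite for small $\d$, and $\d n_\d\to0$.

Along a sequence $\d\to0$ with $n_\d\to\infty$, \eqref{apriori} now gives $f(\la_{n_\d})\to0$. Along a sequence with $n=n_\d$ bounded, $\la_n$ is bounded by \eqref{b1}, and \eqref{f} gives
\[
f(\la_n)=\l\la_n,Ax_n-y\r-h(x_n)\le(\psi(\d)+\d)\|\la_n\|+\Phi(\psi(\d)+\d)\to0 .
\]

(ii) Let $l_0:=\lceil288(\gamma+2)/\a\rceil$. For $j\ge1$ choose $0<\d_j\le1/(jl_0)$ such that $\psi_j:=\psi(\d_j)$ satisfies
\[
\psi_j<\pi_{(l_0+1)j},\qquad j^2\psi_j^2/\d_j\le2^{-j}.
\]
Put $L_j:=\lceil1/\d_j\rceil$ and $N_j:=jL_j$. Besides the coordinate $0$, take one coordinate $(j,l)$ for each $l_0\le l\le L_j$, with
\[
J=j,\qquad m=lj,\qquad s=\frac1{6j},\qquad w=48\psi_jm,\qquad x^\dag(j,l)=\frac bs,
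\]
where $b$ is given by \eqref{b}. For each $j$ take one more coordinate $j'$ with $s=4\gamma/(\sqrt\a N_j)<1$, $w=0$ and $x^\dag(j')=0$. Then $A$ is compact and $\|A\|<1$.

Since $x^\dag(j,l)\le Cj\psi_j/l$, the coordinate $(j,l)$ contributes at most $Cj^2\psi_j^2$ to $\R(x^\dag)$. Thus $\R(x^\dag)\le\frac12+C\sum_jL_jj^2\psi_j^2<\infty$.

Obtain $y^{\d_j}$ from $y$ by adding $\d_j$ in the coordinate $j'$. As $y^{\d_j}\in A(\dom\R)$, the index $n_{\d_j}$ is finite. In the coordinate $(j,l)$ we have $b\le w/(24m)$ by the choice of $l_0$. For $(l+1)j\le n\le(l+2)j$, Lemma \ref{lem:scalar} (ii) shows that the residual in this coordinate is at least
\[
\frac w{12m}-\frac w{24m}=2\psi_j .
\]
Together with \eqref{first}, this gives $n_{\d_j}>N_j$. By Lemma \ref{lem:scalar} (iii), $x_n(j')\ge\sqrt\a\,\d_jN_j/(8\gamma)\ge\sqrt\a\,j/(8\gamma)$ for all $n\ge N_j$.
\end{proof}

We finally show that under \eqref{TCC} alone no stopping rule can succeed. Let $X=\ell^2(\{0,1,\dots\})$, $Y=\ell^2(\{1,2,\dots\})$ and $\R=\frac12\|\cdot\|^2+\|\cdot\|_{\ell^1}$. Put $x^\dag(0)=0$ and $x^\dag(i)=i^{-2}$ for $i\ge1$. For arbitrary $s_i\in(0,1]$ define
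\begin{equation}\label{Fex}
F(x)(i):=\frac{s_i\,(x(i)-x^\dag(i))}{1+x(0)},\qquad\dom(F)=\{x:x(0)\ge-\tfrac12\},\qquad y=0 .
\end{equation}
This operator is analytic and weakly sequentially continuous. A direct computation gives
\[
F'(\bar x)(x-\bar x)=\frac{1+x(0)}{1+\bar x(0)}\,(F(x)-F(\bar x)).
\]
Hence, for $\rho<1/3$, \eqref{TCC} holds on $B_\rho(x^\dag)$ with $\eta=2\rho/(1-\rho)$.

For $I\ge1$ let $\xi_0(i)=1+x^\dag(i)$ for $1\le i\le I$, and $\xi_0(i)=0$ otherwise. Then $D_0=\sum_{i>I}(i^{-2}+i^{-4}/2)\to0$ as $I\to\infty$. For large $I$ the problem therefore satisfies the hypotheses of the convergence theorems in \cite{JW,JH}, with $\eta$ as small as we please.

\begin{theorem}\label{thm:TCC}
For \eqref{Fex}, exact data and every $I\ge1$, the iteration \eqref{NAG} is defined for all $n$, no $x_n$ is a solution, and $\|x_n\|\to\infty$.
\end{theorem}

\begin{proof}
With $\varrho_n:=1/(1+\hat x_n(0))$, the iteration reads
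\begin{align*}
\xi_{n+1}(0)&=\hat\xi_n(0)+\a\varrho_n\|r_n\|^2,\\
\xi_{n+1}(i)&=\hat\xi_n(i)+\a\varrho_n^2s_i^2\big(x^\dag(i)-\hat x_n(i)\big),\qquad i\ge1 .
\end{align*}
By induction, $0\le\xi_n(0)\le\hat\xi_n(0)\le\xi_{n+1}(0)$. So the iteration is well-defined and $\varrho_n\le1$. Since $\xi_n\in\ell^2$, each $x_n$ has finite support and is not a solution. It remains to show that $\xi_n(0)\to\infty$.

Suppose that $\xi_n(0)$ is bounded. Then $\varrho_n\ge\varrho$ for some $\varrho>0$. With $\Delta_n:=\xi_n(0)-\xi_{n-1}(0)$,
\[
\a\sum_{n=0}^k(n+\gamma)\varrho_n\|r_n\|^2=\sum_{n=0}^k\big((n+\gamma)\Delta_{n+1}-(n-1)\Delta_n\big)=k\Delta_{k+1}+\gamma\xi_{k+1}(0).
\]
Since $\sum_k\Delta_k<\infty$, we have $\liminf_kk\Delta_{k+1}=0$. Therefore
\begin{equation}\label{finite}
\sum_{i\ge1}\sum_{n\ge0}n\,s_i^2\,|\hat x_n(i)-x^\dag(i)|^2<\infty .
\end{equation}

Fix a large $i>I$ and drop it from the notation. Write $\chi:=i^{-2}$ and $v_n:=\xi_n-\xi_{n-1}$. Below, $c$ denotes positive constants independent of $i$. Let $m$ be the first index with $\hat\xi_m>1$. As in Lemma \ref{lem:scalar} (i),
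\[
\a\varrho^2s^2\chi c_k^*\le v_k\le s^2\chi c_k^*,\qquad1\le k\le m .
\]
Hence $m$ is finite, $v_m\ge cs^2\chi m$, and $1<\hat\xi_m\le2s^2\chi m^2$. The last inequality gives $sm\ge i/\sqrt2$.

Let $J:=\lceil1/s\rceil$ and $\Lambda:=\sum_{n=m}^{m+J}|\hat x_n|$. Since $m/J\ge sm/2\to\infty$ as $i\to\infty$, we have $\prod_{n=m}^{m+J}\beta_n\ge1/2$ for large $i$. From $v_{n+1}\ge\beta_nv_n-s^2|\hat x_n|$ we then get $\beta_nv_n\ge v_m/2-s^2\Lambda$ for $m\le n\le m+J$. Thus
\[
\hat\xi_n-\hat\xi_{n-1}=\beta_nv_n+(\xi_n-\hat\xi_{n-1})\ge\tfrac12v_m-2s^2\Lambda,\qquad m<n\le m+J .
\]
It follows that $|\hat x_{m+j}|\ge\hat\xi_{m+j}-1\ge j(\frac12v_m-2s^2\Lambda)$ for $1\le j\le J$. Summing over $j$ gives
\[
\tfrac12v_m\le2s^2\Lambda+2\Lambda/J^2\le4s^2\Lambda ,
\]
so $\Lambda\ge c\chi m$. As $m/J\to\infty$, also $\sum_{n=m}^{m+J}|\hat x_n-\chi|\ge c\chi m$ for large $i$. By the Cauchy--Schwarz inequality,
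\[
\sum_{n=m}^{m+J}n\,s^2|\hat x_n-\chi|^2\ge\frac{c\,s^2\chi^2m^3}{J+1}\ge c\chi^2(sm)^3\ge\frac ci .
\]
Summing over $i$ contradicts \eqref{finite}.
\end{proof}

\section{\bf Conclusion}

For a non-quadratic penalty, the individual residuals of Nesterov's method can stay far above the noise level long after the iterates have begun to amplify the noise. The classical discrepancy principle therefore fails. The weighted average of the residuals does not have this defect. Stopping on it turns the unmodified iteration into an order optimal regularization method with proved acceleration, for all linear problems and for the nonlinear problems of Theorem \ref{thm:nonlinear}. Under the tangential cone condition alone the iteration itself has to be changed, which supports the use of controlled momentum in \cite{JH,ZWJ}.

Our results concern constant step-sizes and worst-case deterministic noise. We do not know whether the exponent $2/3$ in Theorem \ref{thm:nonlinear} is sharp.

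\end{document}
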